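# Optimal asymptotic iteration for spheroidal harmonics of higher-dimensional Kerr-(A)dS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convergence rate of the Asymptotic Iteration Method (AIM) for the angular eigenvalues of Kerr-(A)dS black holes and optimize it over changes of variable. Let $\Xi=1+a^2\Lambda$ and $L=|\ln\Xi|$. As $\Xi\to0$, the usual AIM generically needs of order $\Xi^{-1}$ iterations per digit, and the Continued Fraction Method (CFM) needs at least of order $\Xi^{-1/2}$. We give an elementary variable in which the AIM needs only $O(L)$, with an error bound that is uniform up to the ultraspinning limit. We also construct the variable with the best guaranteed error factor $r_*$ per iteration, and prove that $\ln(1/r_*)\sim\pi^3/(2L)$. Finally, we prove geometric convergence for black holes with all rotation parameters, in every dimension and for complex frequency.

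## I. Introduction

The asymptotic iteration method (AIM) [1] replaces an eigenvalue problem for a second order differential equation by a sequence of polynomial equations. It needs little preparation, and so it has become a common alternative to the continued fraction method (CFM) [2] in black hole perturbation theory. Its performance depends strongly on the independent variable and on the point at which the polynomials are evaluated. Both are normally chosen by trial.

In this paper we solve this problem of choice for the angular equation of the simply rotating $(n+4)$-dimensional Kerr-(A)dS black hole,

$$
\frac{\partial_\theta\big[(1+\alpha\cos^2\theta)\sin\theta\cos^n\theta\,\partial_\theta S\big]}{\sin\theta\cos^n\theta}
+\Big(A-\frac{m^2(1+\alpha)}{\sin^2\theta}-\frac{c^2\sin^2\theta}{1+\alpha\cos^2\theta}-\frac{j(j+n-1)}{\cos^2\theta}\Big)S=0 . \tag{1}
$$

Here $n\ge1$ and $j,m\ge0$ are integers, $c=a\omega$, and $\alpha=a^2\Lambda>-1$ is nonzero. We write

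$$
\Xi=1+\alpha,\qquad L=|\ln\Xi|,\qquad \tau=\frac{ic}{2\sqrt\alpha}.
$$

The limit $\Xi\to0$ is the ultraspinning limit of Kerr-AdS.

Cho, Cornell, Doukas and Naylor [3] computed the eigenvalues of (1) with the AIM in the variable $x=\cos\theta$. They observed that $x=1/2$ worked best and that the CFM needed fewer iterations, but gave no convergence proof. Later work treated two rotations numerically and perturbatively [4,5], and obtained accessory parameter expansions in seven dimensions [6].

On the theoretical side, Ismail and Saad [7] and Batic and Nowakowski [8] gave criteria for the convergence of the ratio that appears in the AIM. For Fuchsian equations the limit of this ratio is fixed by the nearest singular point [9]. These results do not give the error of the eigenvalues, and Ref. [8] remarks on the lack of a rule for the evaluation point.

Our tools have a long history. Darboux's method was applied to connection problems by Schäfke and Schmidt [10], and connection coefficients were used to compute spheroidal eigenvalues by Schmid [11]. Conformal and uniformizing maps are a known way to accelerate power series [12,13]. The extremal coverings below are modelled on those of Hurwitz and Nehari [14] and of Bergweiler and Eremenko [15]. Theorem 1 adapts Darboux's method to the AIM. The main new results are Theorems 2–4.

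Section II derives the convergence law of the AIM and applies it to the scheme of Ref. [3]. Section III bounds the speed of the CFM. Section IV contains the elementary variable, the optimal variable and the uniform error bound. Section V treats several rotation parameters, and Section VI compares the methods.

## II. The Asymptotic Iteration Method

Put $z=\cos^2\theta$, $\ell=j+m$ and $S=z^{j/2}(1-z)^{m/2}y$. Equation (1) becomes

$$
\frac4\rho(\rho Py')'+(A-V)y=0,\qquad P=z(1-z)(1+\alpha z),\qquad \rho=z^{\nu_0}(1-z)^{\nu_1}, \tag{2}
$$

where $\nu_0=j+(n-1)/2$, $\nu_1=m$ and

$$
V=\ell(\ell+n+1)+\alpha\big[m^2-j(j+n+1)\big]+\alpha\ell(\ell+n+3)z+\frac{c^2(1-z)}{1+\alpha z}.
$$

An eigenfunction is a solution holomorphic at both $z=0$ and $z=1$. The third finite singular point, $z=-1/\alpha$, has exponents $\pm\tau$.

For an equation $y''=\lambda_0y'+s_0y$ in a variable $w$, the AIM forms

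$$
\lambda_p=\lambda_{p-1}'+s_{p-1}+\lambda_0\lambda_{p-1},\qquad s_p=s_{p-1}'+s_0\lambda_{p-1},
$$

and solves $\delta_p\equiv(s_p\lambda_{p-1}-s_{p-1}\lambda_p)|_{w=0}=0$. We let $s_0$ depend affinely on a vector $B$ of spectral parameters, and take $\lambda_0$ independent of $B$. Then $\delta_p$ is a polynomial in $B$ of degree at most $p+1$. We make the following assumption.

**(H)** The only singular points in the unit disc $\mathbb D$ are two regular ones, $-1<w_0<0<w_1<1$. The exponents at $w_i$ are an integer $\iota_i\ge0$ and $-\nu_i$, both independent of $B$. Either $\nu_i>0$, or $\iota_i=0$ and $\nu_i>-1$.

Up to a factor there is then one solution $Y_i$ holomorphic at $w_i$. We normalize its leading coefficient to one. Cut $\mathbb D$ radially outwards from $w_0$ and $w_1$, and put $E=\exp(-\int\lambda_0\,dw)$. For any two solutions the bracket $[f,g]=E(f'g-fg')$ is constant. The eigenvalues are the zeros of the entire function $W(B)=[Y_0,Y_1]$. At such a zero, Green's identity gives

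$$
\frac{\partial W}{\partial B_k}=\int_{w_0}^{w_1}E\,\frac{\partial s_0}{\partial B_k}\,Y_0Y_1\,dw. \tag{3}
$$

In particular, for real $c$ the eigenvalues of (1), which are real, are simple zeros of $W$.

**Theorem 1.** *Assume (H), and let $r=\max|w_i|<R<1$.*

*(a) On any compact set of $B$, and for large $p$, one can divide $\delta_p$ by a nonvanishing holomorphic function to obtain*

$$
F_p(B)=W(B)+O\big(p^{C}(r/R)^p\big). \tag{4}
$$

*(b) Let there be one parameter $A$, and let $A_*$ be a simple zero of $W$. Let $R_Y\ge1$ be the radius of convergence of the eigenfunction at $w=0$. For large $p$ exactly one root $A_p$ of $\delta_p$ lies near $A_*$, and*

$$
\limsup_{p\to\infty}|A_p-A_*|^{1/p}\le r/R_Y. \tag{5}
$$

*Equality holds if $|w_0|\ne|w_1|$ or $\nu_0\neq\nu_1$.*

*Proof.* Integrating term by term at $w_i$, define $f_i=Y_i\int dw/(EY_i^2)$. Then $[f_i,Y_i]=1$ and

$$
f_i=(1-w/w_i)^{-\nu_i}g_i(w)+\beta_iY_i\ln(1-w/w_i),
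$$

with $g_i$ holomorphic at $w_i$. The logarithm occurs only for integer $\nu_i$. The leading coefficient is $g_i(w_i)$ if $\nu_i\ne0$ and $\beta_i$ if $\nu_i=0$. It is nonzero and independent of $B$.

Every solution can be written as $f=[f,Y_i]f_i-[f,f_i]Y_i$. Let $\hat f_q$ be its $q$-th Taylor coefficient at $0$. Pushing Cauchy's contour out to $|w|=R$ gives

$$
\hat f_q=[f,Y_0]\,h_0(q)+[f,Y_1]\,h_1(q)+\frac1{2\pi i}\int_{|w|=R}\frac{f\,dw}{w^{q+1}} . \tag{6}
$$

Here $h_i(q)$ is the integral of $f_iw^{-q-1}/2\pi i$ along the loop that leaves the circle, follows the $i$-th cut around $w_i$, and returns. Substitute $w=w_ie^\xi$ and apply Watson's lemma for loop integrals [16]. Uniformly on compact sets of $B$,

$$
h_i(q)=\kappa_i\,q^{\nu_i-1}w_i^{-q}\big(1+O(1/q)\big),\qquad\kappa_i\ne0. \tag{7}
$$

The solution space is two-dimensional, so there is a $C_q(B)$ such that

$$
\hat f_{q+1}\hat g_q-\hat f_q\hat g_{q+1}=C_q\,[f,g] \tag{8}
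$$

for all solutions $f,g$. The solutions with initial data $(1,0)$ and $(0,1)$ have $(p+2)$-th derivatives $s_p$ and $\lambda_p$ at $0$. Hence $\delta_p$ is a nonzero constant multiple of $C_{p+1}$.

Insert (6) into (8) and use the identity $[f,Y_0][g,Y_1]-[f,Y_1][g,Y_0]=[f,g]\,W$. This gives

$$
C_q=WH_q+O\big(R^{-q}\max_i(|h_i(q)|+|h_i(q+1)|)+R^{-2q}\big), \tag{9}
$$

where

$$
H_q=h_0(q+1)h_1(q)-h_0(q)h_1(q+1)\sim\kappa_0\kappa_1\Big(\frac1{w_0}-\frac1{w_1}\Big)\frac{q^{\nu_0+\nu_1-2}}{(w_0w_1)^q}.
$$

Thus $F_p=C_{p+1}/H_{p+1}$ satisfies (4).

For (b), Rouché's theorem gives the root, and $A_p-A_*=-F_p(A_*)/(W'(A_*)+o(1))$. At $A_*$ take $g=Y_0$ and $f=f_0$ in (8). With $r_-=\min|w_i|$, we have

$$
\limsup|\hat f_q|^{1/q}\le 1/r_-,\qquad \limsup|\hat g_q|^{1/q}=1/R_Y,\qquad |H_q|^{1/q}\to1/(rr_-).
$$

This proves (5).

Both brackets in (6) are nonzero for $f=f_0$, because $Y_1\propto Y_0$. Under the extra condition one of the $h_i$ dominates the other, so $|\hat f_q|^{1/q}\to1/r_-$. Then $\hat g_q/\hat f_q\to0$, and (8) telescopes to

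$$
\hat g_q=\hat f_q\sum_{k\ge q}\frac{C_k}{\hat f_k\hat f_{k+1}}.
$$

If $\gamma$ denotes the left side of (5), this yields $1/R_Y\le\gamma/r$. ∎

By (a) and Hurwitz's theorem, the roots of $\delta_p$ accumulate at the eigenvalues and at no other finite point.

We now apply the theorem to the scheme of Ref. [3]. That scheme iterates the equation for $x^jy(x^2)$ at a point $x_0\in(0,1)$. The exponents are $j$ and $1-n-j$ at $x=0$, and $0$ and $-m$ at $x=1$. The distance from $x_0$ to the nearest solution of $1+\alpha x^2=0$ is

$$
d_0=\sqrt{x_0^2+1/\alpha}\quad(\alpha>0),\qquad d_0=|\alpha|^{-1/2}-x_0\quad(\alpha<0).
$$

After a shift and rescaling of $x$, (H) holds whenever $\max(x_0,1-x_0)<d_0$. The eigenfunction is regular at $x=-1$ by parity. For $\tau\notin\mathbb Z$ it is singular where $1+\alpha x^2=0$. The error factor (5) is therefore $\max(x_0,1-x_0)/d_0$, and this value is exact if $x_0\ne1/2$ or $j+n-1\ne m$.

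The factor decreases for $x_0<1/2$ and increases for $x_0>1/2$. So $x_0=1/2$ is the unique best such point, as observed numerically in Ref. [3]. It gives

$$
r_x=\sqrt{\frac{\alpha}{\alpha+4}}\quad(\alpha>0),\qquad r_x=\frac{\sqrt{|\alpha|}}{2-\sqrt{|\alpha|}}\quad(\alpha<0). \tag{10}
$$

Note that $1-r_x\sim\Xi$ in the ultraspinning limit.

## III. Heun's method and the continued fraction

The function $(1+\alpha z)^{-\tau}y$ satisfies Heun's equation. Expanding it in Jacobi polynomials on $[0,1]$ gives a recurrence [3,17],

$$
\alpha_pc_{p+1}+\beta_pc_p+\gamma_pc_{p-1}=0,\qquad c_{-1}=0.
$$

The coefficients are Eqs. (5.9)–(5.11) of Ref. [5], with the third singular point at $-1/\alpha$. We need only the following properties:

- $\alpha_p,\gamma_p\sim-p^2/4$ and $\beta_p\sim(\frac12+\frac1\alpha)p^2$.
- $A$ enters only through $\beta_p$, linearly and with a slope independent of $p$.
- $\alpha_p\gamma_{p+1}\neq0$ when $2\tau\notin\mathbb Z$, which we assume in this section.

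The characteristic equation is $X^2-(2+4/\alpha)X+1=0$. Since $|2+4/\alpha|=2\coth(L/2)$, its roots have moduli $\tanh(L/4)$ and $\coth(L/4)$.

The continued fraction of depth $p$ is $G_p(A)=-\alpha_0c_{p+1}/d_{p+1}$. Here $c_0=1$, and $d_p$ solves the recurrence for $p\ge1$ with $d_0=0$, $d_1=1$. At an eigenvalue $A_*$ the $c_p$ decay geometrically, being the Jacobi coefficients of a function holomorphic near $[0,1]$. By the Poincaré–Perron theorem, $c_p$ is then the minimal solution and $d_p$ is dominant. Hence $|G_p(A_*)|^{1/p}\to\tanh^2(L/4)$.

The fraction is limit periodic with characteristic roots of different moduli, so $G_p$ converges uniformly near $A_*$ [18]. Its derivatives are therefore bounded there, and a nearby root $A_p^{\rm CFM}$ satisfies $|G_p(A_*)|\le C|A^{\rm CFM}_p-A_*|$. We conclude that

$$
\liminf_{p\to\infty}|A_p^{\rm CFM}-A_*|^{1/p}\ge r_{\rm CFM}\equiv\tanh^2(L/4). \tag{11}
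$$

In the ultraspinning limit $1-r_{\rm CFM}\sim4\sqrt\Xi$. At depth $p$ the CFM solves a polynomial equation of degree $p+1$, so equal $p$ gives a fair comparison with the AIM.

## IV. Analytic Results for Large Rotation

Call a holomorphic function $z=\varphi(w)$ on $\mathbb D$ an *admissible variable* if it has three properties:

- $\varphi'\neq0$ on $\mathbb D$.
- $\varphi$ maps a segment $[w_0,w_1]$, with $w_0<0<w_1$, increasingly onto $[0,1]$.
- $\varphi$ takes none of the values $0,1,-1/\alpha$ at any point other than $w_0,w_1$.

The map need not be one-to-one. If (2) is written as $y''=\tilde\lambda y'+\tilde sy$, the AIM coefficients in the variable $w$ are

$$
\lambda_0=\varphi'\,\tilde\lambda(\varphi)+\varphi''/\varphi',\qquad s_0=\varphi'^2\,\tilde s(\varphi).
$$

Admissibility ensures (H), with $\iota_i=0$. Theorem 1 then guarantees the error factor $r(\varphi)=\max|w_i|$.

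Since $\varphi$ omits $-1/\alpha$, we may write

$$
1+\alpha\varphi(w)=\exp\big[\operatorname{sgn}(\alpha)\,\psi(w)\big], \tag{12}
$$

with $\psi$ real on $[w_0,w_1]$. Let $\mathcal S=2\pi i\mathbb Z\cup(L+2\pi i\mathbb Z)$. Admissibility says that $\psi'\ne0$, that $\psi$ maps $[w_0,w_1]$ onto $[0,L]$, and that $\psi$ avoids $\mathcal S$ except at $w_0,w_1$.

**Theorem 2.** *(a) The function*

$$
\psi(w)=\frac L2+\frac{2L}{\pi}\arctan w+2\pi\tanh\Big(\frac{\pi^2}{L}\Big)\frac{w}{1-w^2} \tag{13}
$$

*defines an admissible variable with $w_1=-w_0=r$, where*

$$
r\le\frac{L}{L+\pi^2},\qquad\text{and}\qquad \ln\frac1r\sim\frac{\pi^2}{L}\quad(L\to\infty). \tag{14}
$$

*(b) There is an admissible variable with the least possible value $r_*$ of $r(\varphi)$. It satisfies $r_*\ge e^{-2\pi^2/L}$ for all $L$, and*

$$
r_*\sim\frac{L}{32}\quad(L\to0),\qquad\qquad\ln\frac1{r_*}\sim\frac{\pi^3}{2L}\quad(L\to\infty). \tag{15}
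$$

### A. The elementary variable

Put $\sigma=\pi^2/L$ and $u=2\arctan w$, so that $|\operatorname{Re}u|<\pi/2$ and

$$
\psi=\frac L2+\frac{Lu}{\pi}+\pi\tanh\sigma\,\tan u .
$$

On the boundary lines $u=\pm\pi/2+iv$, the real part of $\psi$ is $L$ or $0$. The imaginary part is $Lv/\pi+\pi\tanh\sigma\coth v$. Let $b$ be the minimum of this expression over $v>0$. Taking $v=\sigma$ gives an upper bound, and $\coth v>1/v$ gives a lower bound:

$$
2\sqrt{L\tanh\sigma}\le b\le2\pi . \tag{16}
$$

The map $\psi$ extends continuously from the closed disc to the Riemann sphere. Its finite boundary values fill the four slits

$$
\mathcal K=\{t:\operatorname{Re}t\in\{0,L\},\ |\operatorname{Im}t|\ge b\}.
$$

The number of preimages is therefore constant on the connected set $\mathbb C\setminus\mathcal K$. It equals one. Indeed, the real and imaginary parts of $\psi-L/2$ have the signs of those of $u$, so the value $L/2$ is taken only at $u=0$, and simply.

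No point of $\mathcal K$ has a preimage in $\mathbb D$. Such a point is also a boundary value, so by openness some nearby point off $\mathcal K$ would have two preimages. Hence $\psi$ maps $\mathbb D$ conformally onto $\mathbb C\setminus\mathcal K$. Since $b\le2\pi$, we have $\mathcal S\setminus\{0,L\}\subset\mathcal K$, and the variable is admissible.

The equation $\psi=L$ gives $u=\pi/2-\vartheta$, where

$$
\vartheta\tan\vartheta=\sigma\tanh\sigma,\qquad r=\tan(\pi/4-\vartheta/2).
$$

As $\sigma\to0$ we have $\ln(1/r)\sim\vartheta\sim\sigma$. The value $r=1/(1+\sigma)$ would correspond to an angle $\vartheta_1$ with $\tan(\vartheta_1/2)=\sigma/(2+\sigma)$. For this angle,

$$
\vartheta_1\tan\vartheta_1\le\frac{2\sigma}{2+\sigma}\cdot\frac{\sigma(2+\sigma)}{2(1+\sigma)}=\frac{\sigma^2}{1+\sigma}\le\sigma\tanh\sigma .
$$

Thus $\vartheta\ge\vartheta_1$ and $r\le1/(1+\sigma)$. This proves Theorem 2(a).

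### B. The optimal variable

Let $d$ be the hyperbolic distance in $\mathbb D$, normalized by $d(0,x)=\ln\frac{1+x}{1-x}$.

*Construction.* Let $\mathcal V$ be a thin convex neighbourhood of $[0,L]$. Take the covering of $\mathbb C\setminus\mathcal S$ that belongs to the fundamental group of $\mathcal V\setminus\{0,L\}$. It contains a copy of $\mathcal V\setminus\{0,L\}$, and we fill in the two punctures of that copy.

This kills both generators of the group, so the resulting surface $M$ is simply connected. Its projection to $\mathbb C$ is locally biholomorphic and omits infinitely many values. By the uniformization theorem and Picard's theorem, $M$ is a disc.

Complex conjugation lifts to an antiholomorphic involution of $M$ fixing $[0,L]$. This segment is therefore a geodesic, and we may identify $M$ with $\mathbb D$ so that it becomes $[-r_*,r_*]$. The projection $\psi_*$ is then admissible.

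Any admissible $\psi$ maps small loops around $w_0,w_1$, joined along $[w_0,w_1]$, into $\mathcal V\setminus\{0,L\}$. It therefore lifts to a holomorphic map $\mathbb D\to M$. The Schwarz–Pick lemma gives

$$
d(-r,r)\ge d(w_0,w_1)\ge d(-r_*,r_*),
$$

so $r\ge r_*$. We write $D_L=d(-r_*,r_*)$ for the distance from $0$ to $L$ in $M$.

*A growth bound.* Let $\lambda(\zeta)=16\zeta+\cdots$ be the modular function of the nome $\zeta$. Jacobi's product formula gives

$$
T(\zeta)\equiv-\ln\big(1-\lambda(\zeta)\big)=16\sum_{k\ge1}\operatorname{artanh}\zeta^{2k-1}.
$$

All Taylor coefficients of $T$ are nonnegative. The function $\operatorname{artanh}e^{-x}$ is convex, and its integral over $x>0$ is $\pi^2/8$. Comparing the sum with this integral by the midpoint rule gives

$$
T(\zeta)\le\frac{\pi^2}{\ln(1/\zeta)}\quad(0<\zeta<1),\qquad T(\zeta)\sim\frac{\pi^2}{\ln(1/\zeta)}\quad(\zeta\to1). \tag{17}
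$$

The map $\lambda:\mathbb D\setminus\{0\}\to\mathbb C\setminus\{0,1\}$ is the covering that belongs to a small loop around $0$ [14]. For admissible $\psi$, the function $1-e^{-\psi}$ omits $1$ and vanishes only at $w_0$, so it lifts through $\lambda$. Schwarz's lemma applied to the lift, and the same argument for $L-\psi$, give

$$
|\psi(w)|\le T\Big(\Big|\frac{w-w_0}{1-w_0w}\Big|\Big),\qquad|L-\psi(w)|\le T\Big(\Big|\frac{w-w_1}{1-w_1w}\Big|\Big). \tag{18}
$$

At $w=0$ this yields $L\le2T(r_*)$. Hence $r_*\ge e^{-2\pi^2/L}$ by (17), and $r_*\ge(1+o(1))L/32$ as $L\to0$.

*The limit $L\to0$.* Fix $\zeta_2<1$. On $|\zeta|\le\zeta_2$ the function $T$ is bounded, and it takes a value in $2\pi i\mathbb Z$ only at its simple zero $\zeta=0$. By Rouché's theorem, for small $L$ it takes a value in $L+2\pi i\mathbb Z$ only at one point, $\zeta_L\sim L/16$. The restriction of $T$ to $|\zeta|<\zeta_2$ thus lifts to $M$, and

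$$
4r_*\le D_L\le d(0,\zeta_L/\zeta_2)\sim L/(8\zeta_2).
$$

Letting $\zeta_2\to1$ proves the first part of (15).

*Upper bound for $D_L$ as $L\to\infty$.* Fix $0<\zeta_1<\zeta_2<1$ and put $t_1=T(\zeta_1)$. For $L>T(\zeta_2)$, the restriction of $T$ to $|\zeta|<\zeta_2$ lifts to $M$. The distance in $M$ from $0$ to $t_1$ is therefore at most $d(0,\zeta_1/\zeta_2)$. The same bound holds from $L-t_1$ to $L$.

The strip $0<\operatorname{Re}t<L$ also lifts to $M$. Its hyperbolic metric is $\pi|dt|/[L\sin(\pi\operatorname{Re}t/L)]$, so the distance from $t_1$ to $L-t_1$ is at most $2\ln\cot(\pi t_1/2L)$. Consequently

$$
\limsup_{L\to\infty}(D_L-2\ln L)\le2d(0,\zeta_1/\zeta_2)+2\ln\frac{2}{\pi T(\zeta_1)} .
$$

Let $\zeta_2\to1$ and then $\zeta_1\to1$. By (17), the right side tends to $2\ln(4/\pi^3)$.

*Lower bound for $D_L$ as $L\to\infty$.* Fix $0<\epsilon<1/2$, and split $[-r_*,r_*]$ at the points where $g=\psi_*/L$ equals $\epsilon$ and $1-\epsilon$. Since $d(0,\zeta)\ge\ln[2/\ln(1/\zeta)]$, Eqs. (17) and (18) show that each outer piece has length at least $\ln(2\epsilon L/\pi^2)$.

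On the middle piece we claim that, uniformly,

$$
\frac{\pi|g'(w)|}{\sin\pi g(w)}\le(1+o(1))\frac{2}{1-w^2}. \tag{19}
$$

Suppose this fails along a sequence $L\to\infty$. Move the offending point to $0$ by an automorphism of $\mathbb D$. The functions obtained omit $2\pi ik/L$ and $1+2\pi ik/L$ for all integers $k\neq0$, and their values at $0$ lie in $[\epsilon,1-\epsilon]$.

By Montel's theorem a subsequence converges, and the limit is nonconstant because (19) fails. The omitted points become dense on the lines with real part $0$ and $1$. By Hurwitz's theorem the limit omits both lines, so it maps $\mathbb D$ into the strip between them. The failure of (19) then contradicts the Schwarz–Pick lemma.

Integrating (19), the middle piece has length at least $2\ln\cot(\pi\epsilon/2)-o(1)$. Hence

$$
\liminf_{L\to\infty}(D_L-2\ln L)\ge2\ln\frac{2\epsilon\cot(\pi\epsilon/2)}{\pi^2},
$$

and the right side tends to $2\ln(4/\pi^3)$ as $\epsilon\to0$. The two bounds give $(1+r_*)/(1-r_*)\sim4L/\pi^3$. This is the second part of (15), and Theorem 2 is proved. ∎

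### C. Uniformity in the ultraspinning limit

A rate obtained by letting $p\to\infty$ could conceal a very long transient when $\Xi$ is small. The next result excludes this. For $\alpha<0$ the potential $V$ is uniformly bounded on $[0,1]$ and $P\le z(1-z)$. By the min-max principle, each fixed mode therefore has a bounded eigenvalue as $\Xi\to0$.

**Theorem 3.** *Fix $n,j,m$, a real $c$ and a number $A_{\max}$. There is a constant $C$ with the following property. Let $0<\Xi\le e^{-2}$, and let $A_*$ be an eigenvalue with $|A_*|\le A_{\max}$. Then, in the variable (13), $\delta_p$ has a root $A_p$ with*

$$
|A_p-A_*|\le e^{-p/(CL)}\qquad\text{for all }p\ge CL^2\ln L. \tag{20}
$$

*Proof.* We follow the constants in the proof of Theorem 1, for $|A-A_*|\le1$. All implied constants are independent of $L\ge2$. In the variable $t=\psi$, Eq. (2) reads

$$
y_{tt}+\Big(\frac{1+\nu_0}{e^t-1}-\frac{1+\nu_1}{1-e^{t-L}}\Big)y_t+\frac{A-V}{4(1-e^{-t})(1-e^{t-L})}\,y=0 .
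$$

Here $V$ is a linear combination of $1$, $1-e^{-t}$ and $1-e^{t-L}$ with bounded coefficients. Both coefficients of the equation are thus $O(1+1/\operatorname{dist}(t,\mathcal S))$ on the whole plane. By Gronwall's inequality, along any path $|y|+|y_t|$ changes by a factor of at most

$$
\exp\Big(C\int\big[1+1/\operatorname{dist}(t,\mathcal S)\big]\,|dt|\Big). \tag{21}
$$

We normalize $Y_0(0)=Y_1(L)=1$ as functions of $t$, and form brackets in $t$ with

$$
E=(1-e^{-t})^{1+\nu_0}(e^{-t}-e^{-L})^{1+\nu_1}.
$$

On fixed small discs around $t=0$ and $t=L$, the Frobenius series converge uniformly in $L$, and $1/2\le|Y_i|\le2$. By (21), the Cauchy data of the $Y_i$ at $t=L/2$ are at most $e^{CL}$. Hence $|W|\le e^{CL}$.

*The loop integrals.* Theorem 2 shows that $1-r$ is comparable to $1/L$ and that $r$ is bounded below. By (16), the distance $b$ from $0$ or $L$ to $\mathcal K$ lies between $2$ and $2\pi$. Koebe's theorems then show that $|\psi'(w_i)|$ is comparable to $L$.

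They also give a small fixed $\eta>0$ with the following property. As a function of $\xi=L\ln(w/w_i)$, $\psi$ maps $|\xi|\le2\eta$ univalently into the small disc around $\psi(w_i)$, with derivative bounded above and below.

Choose $R=re^{\eta/L}$, so that $1-R$ is also comparable to $1/L$. Each loop in (6) now lies in $|\xi|\le\eta$. Watson's lemma applies uniformly, with large parameter $q/L$. It gives (7) with relative error $O(L/q)$ and $|\kappa_i|=e^{O(L)}$, the last factor coming from the normalization of $E$.

*The circle.* Reach a point of $|w|=R$ from $0$ by following the imaginary axis and then the circle. From (13),

$$
|\psi'|\le\frac{CL}{|1+w^2|}+\frac{C}{L|1-w^2|^2},
$$

so the image of this path has length $O(L\ln L)$. Koebe's theorems also give

$$
\frac{|\psi'|}{\operatorname{dist}(\psi,\mathcal K)}\le\frac4{1-|w|^2},\qquad
\frac{|\psi'|}{|\psi-\psi(w_i)|}\le\frac4{1-|w|^2}\,\Big|\frac{1-w_iw}{w-w_i}\Big| .
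$$

The last factor is bounded on the path, so $\int|dt|/\operatorname{dist}(t,\mathcal S)=O(L)$. By (21), solutions with unit data at $t=L/2$ are bounded by $e^{CL\ln L}$ on the circle. Equations (6)–(9) now give, for $p\ge CL$,

$$
|F_p-W|\le e^{CL\ln L}\,p^C\,e^{-\eta p/L}. \tag{22}
$$

*The root.* At $A_*$ write $Y_1=\chi Y_0$. Evaluating at a fixed small distance from $t=L$ and using (21) gives $|\chi|\ge e^{-CL}$. The integrand in (3) has one sign, so the part near $t=0$ alone shows that $|W'(A_*)|\ge e^{-CL}$. Cauchy's estimate gives $|W''|\le e^{CL}$ for $|A-A_*|\le1/2$.

For $p\ge CL^2\ln L$ with $C$ large, Rouché's theorem therefore places a zero of $F_p$ within $e^{CL}\sup|F_p-W|$ of $A_*$. Together with (22), this proves (20). ∎

## V. Several rotation parameters

Let $D=2N+2+\varepsilon$, with $\varepsilon=0$ or $1$. The Klein–Gordon equation on the general Kerr-(A)dS background separates into one radial and $N$ angular equations [19]. Each angular equation has the form

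$$
(XR')'+\varepsilon\frac XxR'-\frac1X\Big(\sum_{k=0}^{N+\varepsilon}\Psi_k(-x^2)^{N-k}\Big)^2R-\sum_{k=0}^{N+\varepsilon}b_k(-x^2)^{N-k}R=0,
$$

$$
X=(-1)^{1-\varepsilon}x^{-2\varepsilon}(1+\Lambda x^2)\prod_{k=1}^{N+\varepsilon}(a_k^2-x^2).
$$

The $\Psi_k$ are linear in $\omega$ and the azimuthal numbers $m_k$. The separation constants are $b_1,\dots,b_N$, and the other $b_k$ are fixed. We take the $a_k^2$ distinct and nonzero, with $1+\Lambda a_k^2>0$.

Put $z=x^2$. Let $e_0<\dots<e_N$ be the $a_k^2$, together with $0$ when $D$ is even. Regular harmonics behave as $|z-a_k^2|^{|m_k|/2}$. For even $D$ they behave as $1$ or $z^{1/2}$ at $z=0$, according to parity. Removing these factors gives

$$
(\rho Py')'+\rho\Big(U+\sum_{k=0}^{N-1}B_kz^k\Big)y=0,\qquad P=(1+\Lambda z)\prod_{i=0}^N(z-e_i),\qquad\rho=\prod_{i=0}^N|z-e_i|^{\nu_i}. \tag{23}
$$

The $B_k$ are constant multiples of the separation constants. Each $\nu_i$ is one of the $|m_k|$ or $\mp1/2$, so $\nu_i>-1$. The function $U$ is rational, its finite poles are real and outside $[e_0,e_N]$, and it is real for real $\omega$. We use only these properties, which also hold for (2) and for the two-rotation equations of Ref. [4].

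A vector $B\in\mathbb C^N$ is an eigenvalue if (23) has a nonzero solution $y_\mu$ holomorphic on $I_\mu=[e_{\mu-1},e_\mu]$ for each $\mu=1,\dots,N$. Equivalently, the $N$ Wronskians $W_\mu(B)$ all vanish.

For each $\mu$ choose a finite interval $(e_-,e_+)\supset I_\mu$ that contains no other singular point. Define $w$ by

$$
\frac{z-e_-}{e_+-z}=\sqrt{\zeta_0\zeta_1}\,\Big(\frac{1+w}{1-w}\Big)^2, \tag{24}
$$

where $\zeta_0<\zeta_1$ are the values of the left side at the ends of $I_\mu$. This maps $\mathbb D$ conformally onto the plane slit along $\mathbb R\setminus(e_-,e_+)$. Hence (H) holds, with

$$
w_1=-w_0=r_\mu=\tanh\big[\tfrac18\ln(\zeta_1/\zeta_0)\big].
$$

Let $\delta_p^{(\mu)}(B)$ be the corresponding AIM polynomial, and let $r=\max_\mu r_\mu<1$.

**Theorem 4.** *For every complex $\omega$ the eigenvalues are isolated. Let $G\subset\mathbb C^N$ be a bounded open set with no eigenvalue on its boundary. For large $p$, the system $\delta_p^{(1)}=\dots=\delta_p^{(N)}=0$ has as many solutions in $G$ as there are eigenvalues, both counted with multiplicity. The solutions tending to an eigenvalue $B_*$ of multiplicity $m_*$ satisfy*

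$$
\limsup_{p\to\infty}|B_p-B_*|^{1/p}\le r^{1/m_*}.
$$

*For real $\omega$ every eigenvalue is real and has $m_*=1$.*

*Proof.* At an eigenvalue, let $d\pi_\mu$ be the probability measure on $I_\mu$ proportional to $\rho|y_\mu|^2dz$. Multiply (23) by $\bar y_\mu$, integrate over $I_\mu$, and take the imaginary part. The boundary terms vanish, and

$$
\sum_k\operatorname{Im}B_k\int z^k\,d\pi_\mu=-\int\operatorname{Im}U\,d\pi_\mu .
$$

By multilinearity, the determinant of this linear system is

$$
\det\Big(\int z^k\,d\pi_\mu\Big)=\int\prod_{\mu<\mu'}(z_{\mu'}-z_\mu)\prod_\mu d\pi_\mu(z_\mu)>0. \tag{25}
$$

Cramer's rule expresses $-\operatorname{Im}B_k$ as an average with the positive weight in (25). The quantity averaged is the $k$-th coefficient of the polynomial that interpolates $\operatorname{Im}U$ at $z_1,\dots,z_N$. These coefficients are bounded, by Newton's formula, because $U$ is smooth on $[e_0,e_N]$. So $\operatorname{Im}B$ is bounded on the set of eigenvalues, and it vanishes if $U$ is real.

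The eigenvalues form a closed analytic set. On this set,

$$
\Big|\exp\Big(-\sum_kB_k^2\Big)\Big|=\exp\big(|\operatorname{Im}B|^2-|\operatorname{Re}B|^2\big)
$$

tends to zero at infinity. It therefore attains a maximum on each irreducible component, and is constant there by the maximum principle. Each component is then compact, and a compact irreducible analytic subset of $\mathbb C^N$ is a point [20].

By Theorem 1(a), the normalized AIM polynomials converge to $\mathbf W=(W_1,\dots,W_N)$ uniformly on $\bar G$, at every geometric rate above $r$. Rouché's theorem in several variables gives the count. Near an isolated zero of multiplicity $m_*$ one has $|\mathbf W(B)|\ge C^{-1}|B-B_*|^{m_*}$, which gives the error bound.

For real $\omega$ the $y_\mu$ may be taken real. By (3), the Jacobian of $\mathbf W$ is then a nonzero multiple of (25), so $m_*=1$. ∎

## VI. Analysis & Discussion

The rates (10) and (11) account for the iteration counts reported in Ref. [3] for the lowest modes. Ignoring prefactors, ten digits at $\alpha=1$ correspond to about 29 AIM steps and 7 CFM steps, against the reported 24–32 and 6–7. At $\alpha=-0.05$ they correspond to about 11 and 3 steps, against the reported 13–14 and 2–3.

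The advantage of the CFM found there disappears at large rotation. For $L\ge16/\pi^2$ we have $L/\pi^2<\sinh^2(L/4)$, and therefore

$$
\frac{L}{L+\pi^2}<\tanh^2\frac L4 .
$$

So the AIM in the variable (13) converges strictly faster than the CFM. For Kerr-AdS this covers all $a$ above $0.9$ AdS radii. Table I shows the size of the gain. For small $L$ the CFM factor $L^2/16$ is smaller than $r_*\sim L/32$.

**Table I.** Asymptotic iterations per decimal digit, $\ln10/\ln(1/\text{rate})$, for Kerr-AdS. The entries are rounded values of the closed formulas (10), (11) and (14). No numerical experiments were carried out.

| $\Xi$ | AIM in $x$, Ref. [3] | CFM (at least) | AIM in variable (13) (at most) |
|---|---|---|---|
| $10^{-2}$ | $230$ | $5.7$ | $2.1$ |
| $10^{-4}$ | $2.3\times10^4$ | $58$ | $3.2$ |
| $10^{-6}$ | $2.3\times10^6$ | $5.8\times10^2$ | $4.3$ |

By Theorem 3, an absolute error of $10^{-k}$ is reached after $O(L^2\ln L+kL)$ iterations, uniformly as $\Xi\to0$. By Theorem 2, no admissible variable improves the guaranteed number of iterations per digit by more than a factor $\pi/2+o(1)$ in this limit. Theorem 4 provides a convergent scheme for the general rotating case, which Ref. [3] left open.

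These results have three limitations.

1. The optimality in Theorem 2 concerns the guaranteed factor $r(\varphi)$. By (5), an eigenfunction that happens to be regular beyond the disc converges faster, as occurs at $x=-1$ in Section II.
2. We compare iteration counts, that is, polynomial degrees. In the variable (13), evaluating $\delta_p$ at a given $A$ by power series arithmetic takes $O(p^2)$ operations, against $O(p)$ for the CFM. We make no comparison with shooting methods that use many expansion points.
3. The uniform bound (20) is proved for one rotation parameter, real $c$ and bounded eigenvalues.

It would be useful to extend the uniform bound to high modes and to several nearly equal rotation parameters, where singular points also collide.
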